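\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{On the Linearity of MDS Codes of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shortening and puncturing a maximum distance separable (MDS) code produce Latin squares. It is shown that, for every prime $p$, a $p$-ary MDS code with minimum distance at least $3$ is equivalent to a linear code if and only if all of these Latin squares are cyclic. The earlier criterion of Kokkala, Krotov, and {\"O}sterg{\aa}rd requires Graeco-Latin cubes to be linear. As a consequence, mutually orthogonal Latin squares alone decide whether all $p$-ary MDS codes with a given minimum distance $d\geq 3$ are equivalent to linear codes. The new criterion fails for minimum distance $2$, for every proper prime power $q\geq 8$, and for every prime $p\geq 11$ if a proportion $2/(p-1)$ of the squares is exempted. The proof bounds the order of a permutation group attached to the code by a growth argument and then applies the classification of transitive groups of prime degree.
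\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\A$ be an alphabet with $q$ symbols. An $(n,M,d)_q$ \emph{code} is a set of $M$ words in $\A^n$ whose minimum Hamming distance is $d$. Two codes are \emph{equivalent} if they differ by a permutation of the coordinates and permutations of the symbols in the individual coordinates. A subspace of $\F_q^n$ is a \emph{linear} code, and we call a code \emph{linearizable} if it is equivalent to a linear one. Every code satisfies the Singleton bound $M\leq q^{n-d+1}$. The codes attaining it have parameters $(k+d-1,q^k,d)_q$ and are called \emph{maximum distance separable (MDS)} codes of \emph{dimension} $k$ and \emph{order} $q$.

The smallest nontrivial MDS codes are classical designs. The $(3,q^2,2)_q$, $(4,q^2,3)_q$, and $(5,q^3,3)_q$ codes are the \emph{Latin squares}, the \emph{Graeco-Latin squares}, and the \emph{Graeco-Latin cubes}, respectively. A Latin square of prime order $p$ is \emph{cyclic} if it is equivalent to the addition table of $\F_p$, that is, if it is linearizable. Larger MDS codes contain many of these small ones, and it is natural to ask how small the pieces can be if their linearity is to imply that of the whole code.

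Kokkala, Krotov, and {\"O}sterg{\aa}rd \cite[Theorem~III.6]{KKO15} proved that a tuple of at least two Latin hypercubes of prime order is linear if all pairs of Latin cubes obtained from it by fixing arguments are linear. For MDS codes of prime order with $d\geq 3$, it is therefore enough to test Graeco-Latin cubes. Using the computer classification of these cubes \cite{KO15}, they concluded that all MDS codes of orders $5$ and $7$ with $k,d\geq 3$ are linearizable. Order $4$ had been settled by Alderson \cite{A06}, and order $8$ was treated in \cite{KKO15,KO16}.

Criteria in terms of squares are known in special cases. Moorhouse \cite{M06} showed that a Graeco-Latin square of prime order is linearizable if its four Latin squares are cyclic. For odd $q$, a theorem of Chen and Kaerlein \cite{CK73} on Laguerre planes says that a $(q+1,q^3,q-1)_q$ code with one linearizable shortened code is linearizable. For codes that are assumed to be additive, linearity has been derived from that of shortened codes in \cite{BGL23,AB23}. For $d=2$, Krotov and Potapov \cite{KP11} proved that a Latin hypercube of order $5$ or $7$ and dimension at least $4$ is reducible if all its Latin squares are cyclic.

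In this work, the criterion of \cite{KKO15} for MDS codes is lowered from pairs of cubes to single squares. We prove that an MDS code of any prime order, any dimension $k\geq 2$, and any minimum distance $d\geq 3$ is linearizable if and only if all its Latin squares are cyclic (Theorem~\ref{thm:code}). Nothing smaller can be tested, since every MDS code of prime order and dimension $1$ is linearizable. For all primes outside a set of density zero, we also show that a pair of orthogonal Latin hypercubes of dimension $k$ is linear as soon as its Graeco-Latin squares in $k-1$ suitable directions are linearizable (Theorem~\ref{thm:tuple}).

The difficulty is that squares overlap very little. Two linear cubes sharing a square induce the same group structure on the symbols of that square. Two squares in a cube share at most a line, and a line carries no such structure. We therefore consider the permutation group generated by all the local group structures in a Graeco-Latin cube. A growth argument shows that its order is at most $3p\binom{2p-1}{p}$, which rules out the alternating group for $p\geq 11$. The other noncyclic candidates, known through the classification of finite simple groups, are excluded using cross-ratios. For $p=5,7$, we rely on \cite{KO15}.

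Section~\ref{sec:prel} collects the facts needed about Latin squares and permutation groups, and Section~\ref{sec:main} contains the proofs. In Section~\ref{sec:non}, nonlinear codes are constructed to show that the hypotheses of Theorem~\ref{thm:code} cannot be dropped. These also show that for no prime $p\geq 11$ are all MDS codes with $k,d\geq 3$ linearizable.

\section{Preliminaries} \label{sec:prel}

Throughout, $p$ is a prime, $\Sym(\A)$ is the symmetric group on $\A$, and maps are composed from right to left. We identify $\A$ with $\F_q$ when $q$ is a prime power.

\subsection{Latin Hypercubes and MDS Codes}

In an MDS code $C$ of dimension $k$, any $k$ coordinates take each $k$-tuple of values exactly once. The \emph{shortened} code $C_{i,v}$ consists of the codewords with symbol $v$ in coordinate $i$, with that coordinate deleted. The other coordinates keep their numbers. It is an MDS code of dimension $k-1$.

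\begin{defn}
Let $C$ be an MDS code with $k,d\geq 2$. The \emph{Latin squares of $C$} are the codes obtained by shortening $C$ in any $k-2$ coordinates, with any symbols, and then deleting all but three of the remaining coordinates.
\end{defn}

A \emph{Latin hypercube} of dimension $k$ is a map $f:\A^k\to\A$ that is bijective in each argument. Two such hypercubes $f$ and $g$ are \emph{orthogonal} if $(f,g)$ becomes a bijection onto $\A^2$ whenever $k-2$ arguments are fixed. Equivalently, the words $(x,f(x),g(x))$ form a $(k+2,q^k,3)_q$ code. As in \cite{KKO15}, a tuple $(f_1,\dots,f_r)$ of Latin hypercubes is \emph{linear} if
\[
\beta_b(f_b(x_1,\dots,x_k))=\mu_{b,1}\alpha_1(x_1)+\dots+\mu_{b,k}\alpha_k(x_k),\qquad 1\leq b\leq r,
\]
for some permutations $\alpha_i,\beta_b$ of $\F_q$ and some $\mu_{b,i}\in\F_q$. Every MDS code with $k,d\geq 2$ consists of the words $(x,f_1(x),\dots,f_{d-1}(x))$ for some mutually orthogonal Latin hypercubes $f_b$, and it is linearizable if this tuple is linear.

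\subsection{Cycle Groups}

Let $|\A|=p$. A \emph{cycle group} is a subgroup of $\Sym(\A)$ of order $p$. These are the Sylow $p$-subgroups, so each of them becomes the group of translations of $\F_p$ after the symbols are relabeled. Its normalizer then consists of the affine permutations $t\mapsto\lambda t+c$ and contains no other cycle group. We call $\lambda$ the \emph{multiplier} of such a permutation $g$. It does not depend on the labeling, because $g\tau g^{-1}=\tau^\lambda$ for all $\tau$ in the cycle group.

Let $D$ be a linearizable Latin square or Graeco-Latin square of order $p$, and let $j,j',l$ be distinct coordinates. For each $v\in\A$, the codewords $c$ with $c_l=v$ define a permutation $\theta_v:c_j\mapsto c_{j'}$. Put
\[
T_j(D)=\{\theta_v^{-1}\theta_w : v,w\in\A\}.
\]
When the symbols are labeled so that $D$ is linear, the $\theta_v$ are the $p$ affine maps with a certain slope, and $T_j(D)$ is the group of translations. Hence $T_j(D)$ is a cycle group that does not depend on $j'$ and $l$. In particular, it is unchanged when another coordinate is deleted from a Graeco-Latin square. Moreover,
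\begin{equation} \label{eq:theta}
\theta_w\in\theta_vT_j(D),\qquad \theta_vT_j(D)\theta_v^{-1}=T_{j'}(D).
\end{equation}

In a linear labeling, $D$ acts regularly on itself by addition. We call these $p^2$ maps the \emph{translations of $D$}. They act coordinatewise and induce $T_j(D)$ in coordinate $j$. Those that fix coordinate $j$ form a subgroup of order $p$, and different coordinates give different subgroups.

The following result is due to Moorhouse \cite{M06}. We include a proof based on a theorem of R{\'e}dei \cite{R47}: if two $p$-subsets of $\F_p^2$ have sumset $\F_p^2$, then one of them is a line.

\begin{lem} \label{lem:square}
A Graeco-Latin square of prime order whose four Latin squares are cyclic is linearizable.
\end{lem}
\begin{proof}
After relabeling, the codewords satisfy $c_3=c_1+c_2$ and $c_4=\sigma(c_1)+\tau(c_2)$ for some permutations $\sigma$ and $\tau$. Since $(c_3,c_4)$ takes all values, the graphs of $\sigma$ and $\tau$ have sumset $\F_p^2$. So one of the two maps, say $\sigma$, is affine, and by relabeling the fourth coordinate we may take it to be the identity.

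The Latin square $D$ on the coordinates $1,3,4$ is now invariant under the addition of $(1,1,1)$. Hence $t\mapsto t+1$ normalizes each $T_j(D)$, and, having order $p$, generates it. The permutation $c_3\mapsto c_4$ defined by $c_1=0$ is $\tau$, so $\tau$ is affine by \eqref{eq:theta}.
\end{proof}

\subsection{Permutation Groups of Prime Degree}

The next theorem depends on the classification of finite simple groups; see \cite[Theorem~1.2]{J14}.

\begin{thm} \label{thm:cfsg}
A transitive permutation group $N$ of prime degree $p$ that does not contain the alternating group satisfies one of the following:
\begin{enumerate}
\item $N\leq \mathrm{AGL}_1(p)$;
\item $\mathrm{PGL}_m(s)\leq N\leq \mathrm{P\Gamma L}_m(s)$ and $p=(s^m-1)/(s-1)$, where $s$ is a prime power and $m\geq 2$;
\item $N$ is $\mathrm{PSL}_2(11)$, $M_{11}$, or $M_{23}$, and $p$ is $11$, $11$, or $23$, respectively.
\end{enumerate}
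\end{thm}

Call a prime $p\geq 11$ \emph{exceptional} if it occurs in case 2) or 3). The exceptional primes below $100$ are $11,13,17,23,31,73$. Since $m=2$ forces $s$ to be a power of $2$, there are only $O(\sqrt{X})$ exceptional primes below $X$.

\begin{lem} \label{lem:group}
Let $p\geq 11$, let $\Gamma\leq\Sym(\A)$ be generated by cycle groups, and let $N$ be its normalizer in $\Sym(\A)$. If $p<|\Gamma|<p!/2$, then $p$ is exceptional.

Suppose further that some element of $N$ normalizes a cycle group in $\Gamma$ with multiplier $-1$. Then $p=2^a+1$ with $a\geq 4$, and there is a homomorphism $\nu:N\to\mathbb{Z}/a\mathbb{Z}$ with the following property: whenever $g\in N$ normalizes a cycle group in $\Gamma$, its multiplier is $2^e$ for some $e\equiv\nu(g)\pmod a$.
\end{lem}
\begin{proof}
The group $N$ does not contain the alternating group, since $\Gamma$ is a nontrivial normal subgroup of order less than $p!/2$. It contains more than one cycle group. So case 2) or 3) of Theorem~\ref{thm:cfsg} applies, and $p$ is exceptional. In case 3), the normalizer in $N$ of a cycle group has order $55$ or $253$ \cite{ATLAS}, so the multiplier $-1$ does not occur.

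In case 2), write $s=s_0^a$ with $s_0$ prime. Let $\nu(g)\in\mathbb{Z}/a\mathbb{Z}$ be defined by the field automorphism $t\mapsto t^{s_0^{\nu(g)}}$ associated with $g$. By Sylow's theorem, a cycle group in $N$ is a Singer group $K^*/\F_s^*$, where $K$ is a field of $m\times m$ matrices with $s^m$ elements. A semilinear map normalizing it acts on $K$ by conjugation as a field automorphism $t\mapsto t^{s_0^e}$. Its multiplier is then $s_0^e$, and restriction to the scalars shows that $e\equiv\nu(g)\pmod a$.

The order of this multiplier divides $am$. As $p$ is prime, so is $m$. If $m$ is odd, then $a$ is odd too, for otherwise $s=z^2$ and
\[
p=\frac{z^m-1}{z-1}\cdot\frac{z^m+1}{z+1}.
\]
The multiplier $-1$ therefore requires $m=2$. Then $p=s+1\geq 11$, so $s=2^a$ and $a\geq 4$.
\end{proof}

\section{Theoretical Results} \label{sec:main}

We first study Graeco-Latin cubes whose shortened codes are linearizable and show that the cycle groups of these codes coincide. We then pass from cubes to hypercubes of any dimension.

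\subsection{A Bound on the Group of a Cube} \label{sec:bound}

In this subsection, $C$ is a Graeco-Latin cube of prime order $p\geq 5$ such that $C_{1,v}$ and $C_{2,v}$ are linearizable for all $v\in\A$. The coordinates $3,4,5$ are called \emph{types}.

\begin{defn}
A \emph{list} at position $(x,y)\in\A^2$ is an ordering of the $p$ codewords $c\in C$ with $(c_1,c_2)=(x,y)$. For a type $j$, its \emph{$j$-reading} is the ordering of $\A$ formed by the $j$th coordinates of these codewords.
\end{defn}

There is exactly one list with a given position and a given $j$-reading. A \emph{$j$-grid} is the set of all $p^2$ lists with a given $j$-reading. It splits into $p$ \emph{$j$-rows} according to the value of $x$, and into $p$ \emph{$j$-columns} according to the value of $y$.

The translations of $C_{1,x}$ act freely on the lists whose position begins with $x$. Their orbits, of size $p^2$, are called \emph{row planes}. The orbits of the subgroup fixing coordinate $j$ are the $j$-rows. Thus a row plane is partitioned into $p$ rows of each type, and two of its rows of different types have exactly one list in common. The translations of the codes $C_{2,y}$ define \emph{column planes}, which have the same properties with respect to columns.

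For a set $S$ of lists, let $H_jS$, $V_jS$, $HS$, and $VS$ be the unions of all $j$-rows, $j$-columns, row planes, and column planes, respectively, that meet $S$. Both $H_jV_jS$ and $V_jH_jS$ are the union of the $j$-grids meeting $S$. Hence, for distinct types $j$ and $l$,
\[
H_jV_j=V_jH_j,\qquad H_jH_l=H,\qquad V_jV_l=V.
\]
It follows that if $L$ is a union of $l$-grids and $j\neq l$, then
\begin{equation} \label{eq:balance}
V_jHL=V_jH_jL=H_jV_jL=H_jVL.
\end{equation}

Fix a $5$-grid $B$ and define
\[
P_{-1}=Q_{-1}=\emptyset,\qquad P_0=HB,\qquad Q_0=VB,\qquad P_{t+1}=HQ_t,\qquad Q_{t+1}=VP_t\quad(t\geq 0).
\]
Each $P_t$ is a union of row planes, and each $Q_t$ is a union of column planes. We shall see that a column reached by $P_t$ for the first time contains about $t$ or more lists of $P_t$, which slows the growth of these sets. The argument is modeled on the diameter bound for $(0,2)$-graphs \cite{Mu79}; for related work on geometries of rank $3$, see \cite{DP95,PT96}.

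\begin{lem} \label{lem:balance}
Let $t\geq 0$ and let $j$ be a type, with $(t,j)\neq(0,5)$. Then $V_jP_t=H_jQ_t$. This set, denoted by $L_{t,j}$, is a union of $j$-grids and satisfies $HL_{t,j}=P_{t+1}$ and $VL_{t,j}=Q_{t+1}$. In particular,
\begin{equation} \label{eq:chain}
P_t\cup Q_t\subseteq L_{t,j}\subseteq P_{t+1}\cap Q_{t+1}.
\end{equation}
\end{lem}
\begin{proof}
The first equality implies the other claims. Indeed, it makes $L_{t,j}$ both a union of $j$-columns and a union of $j$-rows, and we have $HH_j=H$ and $VV_j=V$. For $t=0$, the equality is \eqref{eq:balance} with $L=B$. For $t\geq 1$, it follows by induction from \eqref{eq:balance} with $L=L_{t-1,l}$, where $l\in\{3,4\}\setminus\{j\}$.
\end{proof}

For $t\geq 0$, let $c_{t,j}$ be the largest integer $c\leq p$ with the following two properties:
\begin{itemize}
\item every $j$-column that meets $P_t$ but not $P_{t-1}$ contains at least $c$ lists of $P_t$;
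\item every $j$-row that meets $Q_t$ but not $Q_{t-1}$ contains at least $c$ lists of $Q_t$.
\end{itemize}
Clearly $c_{t,j}\geq 1$. The next lemma is where three types are needed.

\begin{lem} \label{lem:growth}
Let $\{j,l,m\}=\{3,4,5\}$. If $t\geq 1$, or if $t=0$ and $j=5$, then
\[
c_{t+1,j}\geq\min\{p,\,c_{t,l}+1\}.
\]
\end{lem}
\begin{proof}
Exchanging the first two coordinates exchanges rows with columns and $P_t$ with $Q_t$. So it suffices to consider a $j$-column $M$ that meets $P_{t+1}$ but not $P_t$. By Lemma~\ref{lem:balance}, $M\subseteq V_jP_{t+1}=H_jQ_{t+1}$. Hence the $j$-grid containing $M$ has a column $M'\subseteq Q_{t+1}$. Since $P_t$ and $P_{t+1}$ are unions of $j$-rows, $M'$ misses $P_t$ and $|M'\cap P_{t+1}|=|M\cap P_{t+1}|$.

Let $\Pi$ be the column plane containing $M'$. If $\Pi$ meets $Q_t$, then $M'\subseteq Q_t\subseteq P_{t+1}$ and we are done. Otherwise $\Pi$ also misses $P_{t-1}\subseteq Q_t$. As $M'\subseteq VP_t$, some $l$-column $Z\subseteq\Pi$ meets $P_t$. It then contains at least $c_{t,l}$ lists of $P_t$, none of which lies in $M'$.

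The $m$-columns through these lists meet $M'$ in distinct lists. These are all different from the list in $Z\cap M'$, because an $m$-column meets $Z$ only once. We have thus found $c_{t,l}+1$ lists of $M'$ in $V_mP_t\cup V_lP_t$, and this set is contained in $P_{t+1}$ by \eqref{eq:chain}.
\end{proof}

Lemma~\ref{lem:growth} gives $c_{1,5}\geq 2$ and then $c_{2,3},c_{2,4}\geq 3$. Alternating between the types $3$ and $4$, we obtain
\begin{equation} \label{eq:c}
c_{t,3},\,c_{t,4}\geq t+1\qquad(0\leq t\leq p-1,\ t\neq 1).
\end{equation}

\begin{lem} \label{lem:count}
The set $U=\bigcup_{t\geq 0}P_t$ has at most $3p^3\binom{2p-1}{p}$ elements.
\end{lem}
\begin{proof}
Write $L_t=L_{t,3}$ and $L_{-1}=\emptyset$. The increments of the chain $P_0\subseteq L_0\subseteq P_1\subseteq L_1\subseteq\cdots$ are
\[
u_t=|P_t\setminus L_{t-1}|,\qquad w_t=|L_t\setminus P_t|.
\]
As $P_0$ consists of $p$ row planes, $u_0=p^3$.

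The set $L_t\setminus P_t$ is covered by the $3$-columns that meet $P_t$ without being contained in it. Such a column misses $L_{t-1}$, which is a union of $3$-columns inside $P_t$, and so it misses $P_{t-1}$. It therefore has at least $c_{t,3}$ lists in $P_t\setminus L_{t-1}$. Hence
\begin{equation} \label{eq:w}
w_t\leq\frac{p-c_{t,3}}{c_{t,3}}\,u_t.
\end{equation}

The set $P_{t+1}\setminus L_t$ is covered by the row planes that meet $Q_t$ and are not contained in $L_t$. Such a plane misses $P_t$, and so it misses $Q_{t-1}$. For $l\in\{4,5\}$, it therefore has an $l$-row with at least $c_{t,l}$ lists of $Q_t$. The $3$-rows through these lists are distinct and lie in $L_t\setminus P_t$. Hence
\begin{equation} \label{eq:u}
u_{t+1}\leq\frac{p-c_{t,l}}{c_{t,l}}\,w_t.
\end{equation}

Take $l=5$ for $t=1$ and $l=4$ otherwise. For $0\leq t\leq p-1$, the factors in \eqref{eq:w} and \eqref{eq:u} are then at most $(p-t-1)/(t+1)$, by \eqref{eq:c} and $c_{1,5}\geq 2$. The only exception is \eqref{eq:w} for $t=1$, where the factor is at most $p-1\leq 3(p-2)/2$. It follows that
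\[
u_t\leq 3p^3\binom{p-1}{t}^2,\qquad w_t\leq 3p^3\binom{p-1}{t}\binom{p-1}{t+1},
\]
and that all increments from $w_{p-1}$ on vanish. By Vandermonde's identity,
\[
|U|\leq 3p^3\left[\binom{2p-2}{p-1}+\binom{2p-2}{p}\right]=3p^3\binom{2p-1}{p}. \qedhere
\]
\end{proof}

\begin{lem} \label{lem:bound}
For each type $j$, the groups $T_j(C_{1,v})$, $v\in\A$, generate the same group $\Gamma_j$ as the groups $T_j(C_{2,v})$, $v\in\A$, and
\[
|\Gamma_j|\leq 3p\binom{2p-1}{p}.
\]
In particular, $|\Gamma_j|<p!/2$ if $p\geq 11$. For distinct types $j,j'$ and all $x,y\in\A$, the permutation $\theta_{xy}:c_j\mapsto c_{j'}$ defined by the codewords with $(c_1,c_2)=(x,y)$ conjugates $\Gamma_j$ to $\Gamma_{j'}$.
\end{lem}
\begin{proof}
The hypothesis on $C$ is symmetric in the types, so we may assume that $j=3$. For $i=1,2$, let $\Gamma^i$ be generated by the groups $T_3(C_{i,v})$, and let $\Gamma=\langle\Gamma^1,\Gamma^2\rangle$. By \eqref{eq:chain}, the set $U$ is a union of $3$-grids, a union of row planes, and a union of column planes. Let $W$ be the set of $3$-readings of its lists, so that $|W|=|U|/p^2$.

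The group $\Sym(\A)$ acts freely on the orderings of $\A$. The $3$-readings of the lists in a row plane belonging to $C_{1,x}$ form one orbit of $T_3(C_{1,x})$. Every reading in $W$ occurs in $U$ at every position, so $W$ is invariant under $\Gamma^1$, and likewise under $\Gamma^2$. Thus $|\Gamma|\leq|W|$, and Lemma~\ref{lem:count} gives the stated bound for $|\Gamma|$.

On the other hand, the $3$-readings of $P_0$ lie in at most $p$ orbits of $\Gamma^1$. We have $P_{t+1}=HV_3P_t$, and neither $V_3$ nor $H$ introduces a new orbit. Hence $|W|\leq p|\Gamma^1|$, and $\Gamma^1$ has index at most $p$ in $\Gamma$. The index is not $p$, because $p^2$ does not divide $p!$. Every element of order $p$ in $\Gamma$ therefore fixes all cosets of $\Gamma^1$ and belongs to $\Gamma^1$. So $\Gamma=\Gamma^1$, and by symmetry $\Gamma=\Gamma^2$.

For $p=11$, the bound is $11\,639\,628$, whereas $11!/2=19\,958\,400$. When $p$ is replaced by $p+1$, the bound is multiplied by $2(2p+1)/p<5$, so it stays below $p!/2$.

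Finally, \eqref{eq:theta} shows that all $\theta_{xy}$ lie in one left coset of $\Gamma_j$. So $\theta_{xy}\Gamma_j\theta_{xy}^{-1}$ does not depend on $(x,y)$. Again by \eqref{eq:theta}, it contains every $T_{j'}(C_{1,x})$ and hence contains $\Gamma_{j'}$. Exchanging $j$ and $j'$ gives equality.
\end{proof}

\subsection{Graeco-Latin Cubes}

\begin{defn}
A Graeco-Latin cube $C$ of prime order is \emph{coherent} if the $2p$ codes $C_{1,v}$ and $C_{2,v}$ are linearizable and, for each $j\in\{3,4,5\}$, all of them have the same cycle group $T_j$.
\end{defn}

\begin{lem} \label{lem:cube}
A Graeco-Latin cube $C$ of prime order $p$ is coherent if one of the following holds:
\begin{enumerate}
\item all $5p$ shortened codes $C_{i,v}$ are linearizable;
\item $p$ is not exceptional, and all $C_{1,v}$ and $C_{2,v}$ are linearizable.
\end{enumerate}
\end{lem}
\begin{proof}
There are no Graeco-Latin cubes of order $2$ or $3$, by the Hamming bound. Those of orders $5$ and $7$ are linearizable \cite{KO15} and hence coherent. Let $p\geq 11$ and suppose that $C$ is not coherent. The groups of Lemma~\ref{lem:bound} then satisfy $p<|\Gamma_j|<p!/2$, so $p$ is exceptional by Lemma~\ref{lem:group}. This settles case 2).

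In case 1), Lemma~\ref{lem:bound} applies with any two coordinates in place of $1$ and $2$. For each of the five coordinates $j$, there is thus a single group $\Gamma_j$ that is generated by the groups $T_j(C_{i,v})$, $v\in\A$, whichever $i\neq j$ is chosen. Let $N_j$ be its normalizer.

Fix a codeword $c$. For distinct coordinates $i,l,j,j'$, the codewords that agree with $c$ in $i$ and $l$ define a permutation $\theta^{il}_{jj'}=\theta^{li}_{jj'}$, which sends their $j$th symbol to their $j'$th symbol. By Lemma~\ref{lem:bound}, it conjugates $\Gamma_j$ to $\Gamma_{j'}$. Therefore all $\Gamma_j$ have the same order, and any product of such permutations that leads from coordinate $j$ back to coordinate $j$ lies in $N_j$.

\emph{Step 1: $p$ is a Fermat prime.}
Fix $i$ and label the symbols so that $C_{i,c_i}$ is linear and $c$ is zero. Let $[jl]$ be the determinant of the columns $j$ and $l$ of a generator matrix of $C_{i,c_i}$. Then $\theta^{il}_{jj'}$ is multiplication by $[j'l]/[jl]$. The element $\theta^{ij'}_{lj}\theta^{ij}_{j'l}\theta^{il}_{jj'}$ of $N_j$ normalizes $T_j(C_{i,c_i})$ with multiplier
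\[
\frac{[jj']}{[lj']}\cdot\frac{[lj]}{[j'j]}\cdot\frac{[j'l]}{[jl]}=-1.
\]
By Lemma~\ref{lem:group}, $p=2^a+1$ with $a\geq 4$, and we obtain homomorphisms $\nu_j:N_j\to\mathbb{Z}/a\mathbb{Z}$. Note that $2$ has order $2a$ in $\F_p^*$ and that its powers are the elements $\pm2^e$ with $0\leq e<a$.

\emph{Step 2: all cross-ratios are harmonic.}
For $\{i,j,j',l,m\}=\{1,\dots,5\}$, the element
\[
\gamma_i(j;l,m)=(\theta^{im}_{jj'})^{-1}\theta^{il}_{jj'}
\]
of $N_j$ normalizes $T_j(C_{i,c_i})$, and its multiplier is the cross-ratio
\[
\lambda_i(j;l,m)=\frac{[j'l][jm]}{[jl][j'm]}=\frac{\xi_l-\xi_{j'}}{\xi_m-\xi_{j'}}.
\]
Here the columns of the generator matrix are viewed as points of the projective line, with column $j$ at infinity and the others at distinct points $\xi_{j'},\xi_l,\xi_m\in\F_p$.

Both $\lambda=\lambda_i(j;l,m)$ and $1-\lambda=\lambda_i(j;l,j')$ are powers of $2$ by Lemma~\ref{lem:group}. An integer $\pm2^e\pm2^{e'}$ with $0\leq e,e'<a$ that is congruent to $1$ modulo $p$ must equal $1$ or $-2^a$. The only such sums are $2-1$ and $-2^{a-1}-2^{a-1}$. Hence $\lambda\in\{-1,2,1/2\}$, and exactly one of $\xi_{j'},\xi_l,\xi_m$ is the midpoint of the other two. Denote its index by $h(i,j)$.

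According as $h(i,j)$ is $j'$, $m$, or $l$, the value of $\lambda$ is $-1=2^a$, $2$, or $2^{-1}$. Thus
\begin{equation} \label{eq:nu}
\nu_j(\gamma_i(j;l,m))=
\begin{cases}
0, & h(i,j)=j',\\
1, & h(i,j)=m,\\
-1, & h(i,j)=l.
\end{cases}
\end{equation}
Since $\lambda_i(j';l,m)=\lambda_i(j;l,m)^{-1}$, we also have
\begin{equation} \label{eq:sym1}
h(i,j)=j'\ \Longrightarrow\ h(i,j')=j.
\end{equation}

\emph{Step 3: a contradiction.}
By the definition of $\gamma$, for any distinct $i,j,l,m$,
\[
\gamma_i(j;l,m)\,\gamma_l(j;m,i)\,\gamma_m(j;i,l)=1.
\]
Suppose that $h(i,j)=l$ and $h(l,j)=m\neq i$. By \eqref{eq:nu}, $\nu_j$ sends each of the first two factors to $-1$ and the third to $0$ or $\pm1$. The sum is $-1$, $-2$, or $-3$, which is nonzero modulo $a\geq 4$. Therefore
\begin{equation} \label{eq:sym2}
h(i,j)=l\ \Longrightarrow\ h(l,j)=i.
\end{equation}
By \eqref{eq:sym1} and \eqref{eq:sym2}, the relation $h(i,j)=l$ is invariant under all permutations of $i,j,l$. Each pair of coordinates then lies in exactly one triple $\{i,j,h(i,j)\}$. This is impossible, because there are ten pairs and each triple contains three.
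\end{proof}

\subsection{Hypercubes and Codes}

One more lemma is needed to pass from cubes to hypercubes. It plays the role of \cite[Theorem~III.6]{KKO15}, but uses orthogonality to manage with fewer cubes.

Let $f_1,\dots,f_r$ be Latin hypercubes of prime order and dimension $k$, where $r,k\geq 2$ and each $f_b$ with $b\geq 2$ is orthogonal to $f_1$. For $i<k$ and $b\geq 2$, fixing all arguments other than $x_i$ and $x_k$ gives a Graeco-Latin square with coordinates $(x_i,x_k,f_1,f_b)$. We call these the \emph{test squares} of the tuple. For $i<l<k$, fixing all arguments other than $x_i,x_l,x_k$ gives a Graeco-Latin cube with coordinates $(x_i,x_l,x_k,f_1,f_b)$, in this order. We call these the \emph{test cubes}.

\begin{lem} \label{lem:glue}
If all test squares are linearizable and all test cubes are coherent, then $(f_1,\dots,f_r)$ is linear.
\end{lem}
\begin{proof}
For each $b$, the test squares correspond to the axis-parallel lines of $\A^{k-1}$. Each line thus determines cycle groups on the argument $x_k$ and on the values of $f_1$ and $f_b$. The first two groups do not depend on $b$, since they are determined by the Latin square $(x_i,x_k,f_1)$. By coherence, two intersecting lines determine the same groups, and hence so do all lines. Relabel $x_k$ and the values of all the hypercubes so that each of these groups is the group of translations of $\F_p$.

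By \eqref{eq:theta}, each hypercube is now an affine function of $x_k$ whose slope does not change along any axis-parallel line of $\A^{k-1}$. After scaling,
\[
f_b(x_1,\dots,x_k)=g_b(x_1,\dots,x_{k-1})+x_k,\qquad 1\leq b\leq r.
\]
Fix $b\geq 2$ and put $\phi=(g_1,g_b)$. Applying \eqref{eq:theta} to the permutation $f_1\mapsto f_b$ defined by $x_k=0$ in a test square, we see that $\phi$ maps every axis-parallel line onto a line of $\F_p^2$.

By orthogonality, $\phi$ is injective on every two-dimensional subarray of $\A^{k-1}$. So it maps the two families of lines in such a subarray to two different parallel classes, and maps rectangles to parallelograms. Consequently, the change in $\phi$ caused by changing one argument does not depend on the other arguments. Hence
\[
g_b(x_1,\dots,x_{k-1})=g_b(0,\dots,0)+\sum_{i=1}^{k-1}\alpha_{b,i}(x_i),\qquad 1\leq b\leq r,
\]
for some permutations $\alpha_{b,i}$ fixing $0$. As $\phi$ maps the $i$th axis onto a line, $\alpha_{b,i}$ is a scalar multiple of $\alpha_{1,i}$. Thus the tuple is linear.
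\end{proof}

\begin{thm} \label{thm:tuple}
Let $f_1,\dots,f_r$ be Latin hypercubes of prime order $p$ and dimension $k\geq 3$, where $r\geq 2$ and $f_2,\dots,f_r$ are orthogonal to $f_1$. Then $(f_1,\dots,f_r)$ is linear if one of the following holds:
\begin{enumerate}
\item all Latin squares of all test cubes are cyclic;
\item $p$ is not exceptional, and all test squares are linearizable.
\end{enumerate}
\end{thm}
\begin{proof}
The test squares are precisely the codes obtained by shortening the test cubes in their first or second coordinate. In case 1), all shortened codes of the test cubes are linearizable by Lemma~\ref{lem:square}. In both cases, the test cubes are coherent by Lemma~\ref{lem:cube}, and Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{thm} \label{thm:code}
Let $p$ be a prime, $k\geq 2$, and $d\geq 3$. A $(k+d-1,p^k,d)_p$ code is equivalent to a linear code if and only if all its Latin squares are cyclic.
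\end{thm}
\begin{proof}
The Latin squares of a linear code are cosets of linear codes, so they are cyclic. Conversely, describe the code by mutually orthogonal Latin hypercubes $f_1,\dots,f_{d-1}$. Every Latin square of a test square or a test cube is a Latin square of the code. The tuple is therefore linear, by Theorem~\ref{thm:tuple} if $k\geq 3$, and by Lemmas~\ref{lem:square} and~\ref{lem:glue} if $k=2$.
\end{proof}

\begin{cor}
For a prime $p$ and an integer $d_0\geq 3$, the following are equivalent:
\begin{enumerate}
\item every MDS code of order $p$ and minimum distance at least $d_0$ is equivalent to a linear code;
\item every set of $d_0-1$ mutually orthogonal Latin squares of order $p$ consists of cyclic squares.
\end{enumerate}
\end{cor}
\begin{proof}
A set as in 2) is a $(d_0+1,p^2,d_0)_p$ code, so 1) implies 2). Conversely, each Latin square of an MDS code with $k\geq 2$ and $d\geq d_0$ belongs to a set of $d-1$ mutually orthogonal Latin squares. So 2) and Theorem~\ref{thm:code} imply 1) for $k\geq 2$. The case $k=1$ is trivial.
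\end{proof}

\begin{cor} \label{cor:perfect}
An MDS code of prime order $p$ with $k\geq 2$ and $d\geq 3$ whose Latin squares are all cyclic has length at most $p+1$. A perfect $(p+1,p^{p-1},3)_p$ code with $p\geq 3$ is equivalent to the Hamming code if and only if all its Latin squares are cyclic.
\end{cor}
\begin{proof}
Linear MDS codes over $\F_p$ with $k\geq 2$ and $d\geq 3$ have length at most $p+1$ by a theorem of Ball \cite{B12}, and every linear $(p+1,p^{p-1},3)_p$ code is a Hamming code. Now apply Theorem~\ref{thm:code}.
\end{proof}

\section{Nonlinear Codes} \label{sec:non}

We now show that each hypothesis of Theorem~\ref{thm:code} is needed. Note that in a linearizable MDS code of prime order, all Latin squares involving a given coordinate have the same cycle group in that coordinate.

\subsection{Minimum Distance Two}

Let $p\geq 5$, let $T$ be the group of translations of $\F_p$, and let $\sigma$ be a permutation of $\F_p$ that is not affine. The equation
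\[
\sigma(x_1+x_2)=x_3+x_4
\]
defines a $(4,p^3,2)_p$ code, of the reducible kind considered in \cite{KP11}. All its Latin squares are cyclic. The squares with $x_4=0$ and with $x_2=0$ have the different cycle groups $T$ and $\sigma^{-1}T\sigma$ in the first coordinate, so the code is not linearizable. Taking two copies of the corresponding Latin cube shows that orthogonality, which is not required in the criterion of \cite{KKO15}, is essential in a criterion based on squares.

\subsection{Proper Prime Powers}

For $q=4$, all MDS codes with $k,d\geq 3$ are linearizable \cite{A06}. Theorem~\ref{thm:code} extends to no other proper prime power.

\begin{thm}
Let $q=p^h\geq 8$ with $h\geq 2$. There is a $(5,q^3,3)_q$ code that is not linearizable although all its Latin squares are.
\end{thm}
\begin{proof}
Let $\alpha$ be a primitive element of $\F_q$ and let $\Tr:\F_q\to\F_p$ be the trace. Choose $\beta\notin\{0,1,\alpha\}$, with $\beta^2=\alpha$ if $q=8$. We claim that there is a $\gamma\neq 0$ such that
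\begin{equation} \label{eq:trace}
\Tr\bigl(\gamma/(\beta-\delta)\bigr)\neq-1\qquad\text{for }\delta\in\{0,1,\alpha\}.
\end{equation}
Covering the nonzero points of $\F_p^h$ by hyperplanes that miss the origin requires $h(p-1)$ hyperplanes \cite{J77}. This number exceeds $3$ for $q\geq 9$, which proves the claim in that case. For $q=8$, the three elements $1/(\beta-\delta)$ have sum zero, so some $\gamma\neq 0$ makes all three traces zero.

Put $\psi(t)=\beta t+\gamma\Tr(t)$. By \eqref{eq:trace}, the additive maps $t\mapsto\psi(t)-\delta t$ with $\delta\in\{0,1,\alpha\}$ have trivial kernels. Hence the words
\[
(x,\ y,\ z,\ x+y+z,\ x+\alpha y+\psi(z))
\]
form an additive $(5,q^3,3)_q$ code. Each of its Latin squares has an equation $w=M(u)+M'(v)+c$ with additive permutations $M$ and $M'$, and so is linearizable.

Given a codeword $c$, fixing two of the first three coordinates as in $c$ defines three permutations $\theta_1,\theta_2,\theta_3$ from the fourth coordinate to the fifth. In a linear code, they are affine and send $c_4$ to $c_5$, so $\theta_1^{-1}\theta_2$ and $\theta_1^{-1}\theta_3$ commute. This property is preserved by relabeling. In our code with $c=0$, these two maps are $t\mapsto\alpha t$ and $\psi$. They do not commute, since $\psi$ is not $\F_q$-linear.
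\end{proof}

\subsection{Codes With Few Noncyclic Squares}

The last construction uses quadratic orthomorphisms, a standard source of orthogonal Latin squares \cite{E92}.

\begin{thm} \label{thm:few}
Let $p\geq 11$ be a prime and let $5\leq n\leq(p-1)/2$. There is an $(n,p^{n-2},3)_p$ code $C$ that is not linearizable although the proportion of noncyclic squares among its Latin squares is at most $1/n$ and all codes $C_{n,v}$ are linearizable.
\end{thm}
\begin{proof}
Put $\sigma(t)=t^{(p+1)/2}$. The map $t\mapsto\sigma(t)-at$ multiplies squares by $1-a$ and nonsquares by $-1-a$, so it is a permutation if $a^2-1$ is a nonzero square. This holds for the $(p-3)/2$ values $a=(z+z^{-1})/2$ with $z\neq 0,\pm1$. Choose distinct such values $a_1,\dots,a_{n-1}$, put $\rho_i(t)=\sigma(t)-a_it$, and define $C$ by
\[
x_1+\dots+x_n=0,\qquad a_1x_1+\dots+a_{n-1}x_{n-1}+\sigma(x_n)=0.
\]
These equations can be solved uniquely for any two of the variables, so $C$ is an MDS code. Each $C_{n,v}$ is a coset of a linear code.

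Deleting a coordinate $i<n$ leaves the code
\[
\sum_{l\neq i,n}(a_l-a_i)x_l+\rho_i(x_n)=0,
\]
whose Latin squares are all cyclic. Each Latin square of $C$ is formed by shortening and then deleting one coordinate, and this coordinate is $n$ in only a proportion $1/n$ of the choices.

The squares that involve coordinate $n$ and are formed by deleting $i$ have the cycle group $\rho_i^{-1}T\rho_i$ in coordinate $n$. If $C$ were linearizable, these groups would be equal for $i=1,2$, and we would have $\rho_1=\mu\rho_2+c$ for some constants $\mu$ and $c$. Since $\sigma$ is not affine, this forces $\mu=1$ and then $a_1=a_2$, a contradiction.
\end{proof}

By Theorem~\ref{thm:few}, the unconditional linearity theorem of \cite{KKO15} for $p=5,7$ holds for no larger prime. The case $n=5$ also shows that the two families of shortened codes in case 2) of Lemma~\ref{lem:cube} cannot be reduced to one.

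Two questions remain open. We do not know whether case 2) of Theorem~\ref{thm:tuple} also holds for the exceptional primes. Nor do we settle whether the perfect $(p+1,p^{p-1},3)_p$ code is unique for $p\geq 11$, a problem studied by Heden \cite{H08}. By Corollary~\ref{cor:perfect}, uniqueness holds exactly when no such code has a noncyclic Latin square.

\end{document}
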